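\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Toronto spaces of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scattered Hausdorff space of Cantor-Bendixson rank $\alpha$ is
\emph{$\alpha$-Toronto} if all of its subspaces of rank $\alpha$ are
homeomorphic. We answer two questions of Gruenhage and Moore by constructing,
in ZFC, a filter of the kind they obtained by forcing, and with it a countable
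$\alpha$-Toronto space for every $\alpha<\omega_1$. We also show, again in ZFC,
that there is an $\alpha$-Toronto space for every ordinal $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Hausdorff. We write $X^\alpha$ for the $\alpha$th
Cantor-Bendixson derivative of a space $X$, and call
$X^\alpha\setminus X^{\alpha+1}$ its $\alpha$th \emph{level}. If some
derivative is empty, then $X$ is \emph{scattered}, and its \emph{rank} $r(X)$
is the index of the first empty derivative. A scattered space of rank $\alpha$
is \emph{$\alpha$-Toronto} if every subspace of rank $\alpha$ is homeomorphic
to the whole space.

This notion is due to Stepr\=ans \cite{S}. It grew out of the Toronto problem,
which asks whether a space of size $\aleph_1$ must be discrete if all its
uncountable subspaces are homeomorphic (see also \cite{B}). Gruenhage and Moore
\cite{GM} constructed countable $\alpha$-Toronto spaces in ZFC for
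$\alpha\le\omega$. To go higher they used a filter $\F$ on $\omega$ with the
following properties, where $\F^+$ is the family of sets meeting every member
of $\F$:
\begin{enumerate}
\item[(i)] $\F$ is isomorphic to its restriction to each member of $\F^+$;
\item[(ii)] $\F$ is isomorphic to the filter $\F\times\omega$ generated by
$\{F\times\omega:F\in\F\}$;
\item[(iii)] each $f:\omega\to\omega$ which is bounded on no member of $\F$ is
finite-to-one on some member of $\F^+$.
\end{enumerate}
They produced such a filter by iterated forcing. It gives countable
$\alpha$-Toronto spaces for all $\alpha<\omega_1$ and uncountable ones for
$\omega_1$ and $\omega_1+1$, but the space it gives at $\omega_1+2$ is not
$(\omega_1+2)$-Toronto \cite[Theorems 2.11, 2.13 and 4.1]{GM}. They asked
whether such a filter exists in ZFC, and whether ZFC gives countable
$\alpha$-Toronto spaces for $\omega<\alpha<\omega_1$. We know of no later
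progress on either question, and of no example, even a consistent one, of rank
above $\omega_1+1$.

Our main result is that \emph{in ZFC there is an $\alpha$-Toronto space for
every ordinal $\alpha$, and a countable one for every countable $\alpha$}. In
fact, for $2\le\alpha<\omega_1$ there are $2^\cc$ pairwise non-homeomorphic
countable examples, which is the largest possible number (Corollary
\ref{countable}). For uncountable $\alpha$ our space has size at most
$|\alpha|^+$, and it has the least possible size $|\alpha|$ if $\alpha$ is a
cardinal or $|\alpha|$ is singular (Corollary \ref{all}). All the examples are
zero-dimensional.

The spaces are built from filters just as in \cite{GM}; what is new is the
filters. In Section 2 we define a property $R(\theta)$ of a filter on a set of
any size, and adapt the topological argument of \cite{GM} to it. On $\omega$,
the property $R(\omega)$ implies (i)--(iii).

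In Section 3 we construct filters on $\omega$ satisfying $R(\omega)$. The one
outside result needed is the existence of a completely separable almost
disjoint family \cite{GS}. In Section 4 we define, on each uncountable cardinal
$\kappa$, a filter satisfying $R(\theta)$ for all $\theta<\kappa$. These two
constructions are independent of each other.

In Section 5 we observe that a filter on $\omega$ satisfying $R(\omega)$ cannot
be analytic, and we say what remains open.

\section{Toronto spaces from regrouping}

Throughout this section $D$ is a set of infinite cardinality $\kappa$, and $\F$
is a proper filter on $D$ containing the cofinite sets. Members of $\F^+$ are
called \emph{positive}. A union of two sets is positive iff one of them is. We
write $\mu\cdot X$ for the topological sum of $\mu$ copies of $X$.

Given spaces $X_d$, $d\in D$, some of which may be empty, let $\Sigma_d X_d$ be
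the space obtained by adding a point $\infty$ to $\bigoplus_{d\in D}X_d$. Each
$X_d$ is clopen, and the basic neighborhoods of $\infty$ are the sets
$\{\infty\}\cup\bigcup_{d\in F}X_d$ with $F\in\F$. Following \cite{GM}, put
\[
T_0=\emptyset,\qquad T_{\alpha+1}=\Sigma_d(\{d\}\times T_\alpha),\qquad
T_\lambda=\bigoplus_{\beta<\lambda}T_\beta\quad(\lambda\text{ a limit}).
\]
By induction, $T_\alpha$ is a zero-dimensional Hausdorff space of rank
$\alpha$, the last level of $T_{\alpha+1}$ is $\{\infty\}$, and
$|T_\alpha|\le\kappa$ for $\alpha<\kappa^+$.

Call a map $p$ from a subset of $D$ into $D$ \emph{faithful} if, for every
$Z\subset\dom p$, the set $Z$ is positive iff $p[Z]$ is. For a nonzero cardinal
$\theta$, consider the following property of $\F$.
\begin{enumerate}
\item[$R(\theta)$:] For every decreasing sequence $(A_\xi)_{\xi<\theta}$ of
positive sets there is a faithful $p$ such that
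$|p^{-1}(e)\cap A_\xi|=\kappa$ for all $e\in D$ and $\xi<\theta$.
\end{enumerate}
Sequences need not decrease strictly, so $R(\theta)$ implies $R(1)$. A faithful
map remains faithful when it is extended by the identity on the rest of $D$.
So in $R(\theta)$ we may always take $\dom p=D$.

\begin{lemma}\label{regroup}
If $p:D\to D$ is faithful, then
$\Sigma_dX_d\cong\Sigma_e\bigl(\bigoplus_{p(d)=e}X_d\bigr)$.
\end{lemma}

\begin{proof}
Both spaces consist of $\infty$ and the open subspace $\bigoplus_dX_d$. Let $W$
be a subset of this subspace and let $Z=\{d:W\cap X_d\ne\emptyset\}$. Then
$\infty\in\overline W$ in the first space iff $Z$ is positive, and in the
second iff $p[Z]$ is positive.
\end{proof}

The next lemma corresponds to Lemmas 2.6 and 2.8 of \cite{GM}.

\begin{lemma}\label{absorb}
Suppose $\F$ satisfies $R(1)$. Then, for every $\alpha$:
\begin{enumerate}
\item[(a)] $T_{\alpha+1}\cong\Sigma_e(\kappa\cdot T_\alpha)$;
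\item[(b)] if $Z$ is a sum of at most $\kappa$ spaces, each a copy of some
$T_\beta$ with $\beta<\alpha$, then $T_\alpha\oplus Z\cong T_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $R(1)$ to $A_0=D$ and use Lemma \ref{regroup}.

We prove (b) by induction, the case $\alpha=0$ being trivial. If $\alpha$ is a
limit, the copies of $T_\beta$ in $Z$ are absorbed by the summand
$T_{\beta+1}$ of $T_\alpha$. Let $\alpha=\gamma+1$. By (a), $T_\alpha$ has a
clopen subspace homeomorphic to $\kappa\cdot T_\gamma$, so it is enough to show
that $\kappa\cdot T_\gamma\oplus Z\cong\kappa\cdot T_\gamma$. Match the
summands of $Z$ with distinct summands of $\kappa\cdot T_\gamma$. By (b) for
$\gamma$, the sum of each matched pair is homeomorphic to $T_\gamma$ or to
$2\cdot T_\gamma$, which gives what we need.
\end{proof}

Call a space \emph{standard} if it is homeomorphic to a sum of at most $\kappa$
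spaces of the form $T_{\beta+1}$ with $\beta<\kappa^+$. The empty sum is
allowed. Each $T_\alpha$ with $\alpha<\kappa^+$ is standard, and so is any sum
of at most $\kappa$ standard spaces.

\begin{lemma}\label{standard}
Suppose $\F$ satisfies $R(1)$, and let $X$ be a standard space of rank
$\delta$. If $\delta=\eta+1$, then $X\cong|X^\eta|\cdot T_\delta$. If $\delta$
is a limit, then $X\cong T_\delta\cong\kappa\cdot T_\delta$.
\end{lemma}

\begin{proof}
The rank of a sum is the supremum of the ranks of the summands; in particular
$\delta<\kappa^+$. If $\delta=\eta+1$, exactly $|X^\eta|$ summands are copies
of $T_\delta$, and one of these absorbs all summands of smaller rank by Lemma
\ref{absorb}(b). If $\delta$ is a limit, each $T_\beta$ with $\beta<\delta$ can
be assigned to a summand of $X$ of larger rank. Two applications of Lemma
\ref{absorb}(b) then give $X\cong X\oplus T_\delta\cong T_\delta$. The same
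applies to the standard space $\kappa\cdot T_\delta$.
\end{proof}

\begin{theorem}\label{top}
Let $\alpha<\kappa^+$. Suppose $\F$ satisfies $R(1)$, and satisfies
$R(\cf\delta)$ for every limit ordinal $\delta<\alpha$. Then every subspace of
$T_\alpha$ is standard, and $T_\alpha$ is $\alpha$-Toronto.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{standard}, since a
subspace $X$ of $T_{\eta+1}$ has $X^\eta\subset\{\infty\}$. We prove the first
by induction on $\alpha$. The zero and limit cases are immediate, so let
$\alpha=\gamma+1$ and $X\subset T_\alpha$. Each
$X_d=X\cap(\{d\}\times T_\gamma)$ is standard. If $\infty\notin X$ we are done,
so assume $X=\Sigma_dX_d$.

Let $\delta\le\gamma$ be least such that $F=\{d:r(X_d)\le\delta\}$ belongs to
$\F$. The subspace $\bigoplus_{d\notin F}X_d$ is clopen and standard, so we may
remove it and assume that $X_d=\emptyset$ for $d\notin F$. If $\delta=0$, then
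$X\cong T_1$. Otherwise choose an increasing sequence
$(\eta_\xi)_{\xi<\theta}$ cofinal in $\delta$, where $\theta=1$ if $\delta$ is
a successor and $\theta=\cf\delta$ if $\delta$ is a limit. The sets
\[
A_\xi=\{d\in F:r(X_d)>\eta_\xi\}
\]
decrease, and they are positive by the minimality of $\delta$. Let $p:D\to D$
be given by $R(\theta)$, and put $Y_e=\bigoplus_{p(d)=e}X_d$.

Each $Y_e$ is standard of rank $\delta$, and if $\delta$ is a successor, its
last level has $\kappa$ points. So $Y_e\cong\kappa\cdot T_\delta$ by Lemma
\ref{standard}. By Lemmas \ref{regroup} and \ref{absorb}(a),
$X\cong\Sigma_eY_e\cong T_{\delta+1}$.
\end{proof}

We end the section by relating $R(\omega)$ to the conditions of \cite{GM}. The
Cantor-Bernstein argument used for (i) is that of Kwela and Tryba
\cite[Theorem 2.1]{KT}.

\begin{proposition}\label{conditions}
A filter on $\omega$ which satisfies $R(\omega)$ has properties
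{\rm(i)--(iii)} of Section~1.
\end{proposition}

\begin{proof}
If $p$ is faithful and $t(e)\in p^{-1}(e)$ for all $e$, then $t$ is a faithful
injection, because $p[t[Z]]=Z$.

(i) Given a positive $X$, we thus get a faithful injection $t:\omega\to X$. Let
$C=\bigcup_{n\ge0}t^n[\omega\setminus X]$. The map which agrees with $t$ on $C$
and with the identity off $C$ is a faithful bijection from $\omega$ onto $X$.
Hence it is an isomorphism of $\F$ with $\F\res X$.

(ii) Take a faithful $p:\omega\to\omega$ with all fibers infinite. Any
bijection $\omega\to\omega\times\omega$ which carries each $p^{-1}(e)$ onto
$\{e\}\times\omega$ is an isomorphism of $\F$ with $\F\times\omega$.

(iii) The sets $A_n=\{k:f(k)\ge n\}$ are positive. Take $p$ from $R(\omega)$
and choose $t(e)\in p^{-1}(e)\cap A_e$. Then $\ran t$ is positive and $f$ is
finite-to-one on it.
\end{proof}

\section{The filter on $\omega$}

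This section is devoted to the following theorem of ZFC.

\begin{theorem}\label{omega}
There are $2^\cc$ filters on $\omega$ which contain the cofinite sets and
satisfy $R(\omega)$.
\end{theorem}

Here is the idea. We build a tree of height $\omega_1$ whose levels are
essentially almost disjoint families, in the manner of the base trees of
\cite{BPS}, and call a set positive if, roughly, it contains a node. To get
faithful maps, we make the part of the tree above each node a copy of the whole
tree. In other words, the nodes form a monoid. To get $R(\omega)$, we put new
nodes wherever a sequence of nodes accumulates. These two demands interact
along periodic branches such as $a,a^2,a^3,\dots$, because multiplication by
$a$ shifts such a branch along itself. So the nodes at the top of a branch must
be chosen in a shift-invariant way, and Lemma \ref{shift} will let us do this.

Say that $X$ \emph{hits} $A$ if $X\cap A$ is infinite. As usual, $\subset^*$
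denotes inclusion modulo a finite set. An infinite almost disjoint family $\A$
of infinite subsets of a countable set is \emph{completely separable} if,
whenever $X$ hits infinitely many members of $\A$, there is $A\in\A$ with
$A\subset^*X$. We use the following result from Galvin and Simon \cite{GS}; see
also \cite{BDS} and the introduction of \cite{Sh}.

\begin{quote}
\emph{In ZFC there is an infinite almost disjoint family
$\A\subset[\omega]^\omega$ such that every set which hits infinitely many
members of $\A$ contains a member of $\A$.}
\end{quote}

The family is not required to be maximal, so the Erd\H os-Shelah problem
studied in \cite{Sh} plays no role here.

Every partition of a countable set into infinitely many infinite pieces is
contained in a completely separable family. To see this, take distinct
$A_j\in\A$ for $j<\omega$, and replace each by its finite modification
$(A_j\cup\{j\})\setminus\bigcup_{i<j}(A_i\cup\{i\})$. The modified sets
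partition $\omega$, and a bijection carries them to the given partition.

The first lemma is a standard consequence of the definition.

\begin{lemma}\label{cs}
Let $\A$ be completely separable, and let $Y_0\supset Y_1\supset\cdots$ each
hit infinitely many members of $\A$. Then there are $\cc$ sets $A\in\A$ such
that $A\subset^*Y_n$ for all $n$.
\end{lemma}

\begin{proof}
Choose distinct $A_n\in\A$ such that $Y_n$ hits $A_n$. Choose infinite sets
$Z_n\subset(Y_n\cap A_n)\setminus\bigcup_{m<n}A_m$ with $A_n\setminus Z_n$
infinite. For each infinite $N\subset\omega$ there is $B_N\in\A$ with
$B_N\subset^*\bigcup_{m\in N}Z_m$. Since
$A_n\cap\bigcup_mZ_m\subset^*Z_n$, we have $B_N\ne A_n$, and so $B_N\cap Z_n$
is finite for every $n$. It follows that
$B_N\subset^*\bigcup_{m\ge n}Z_m\subset Y_n$ for all $n$, and that
$B_N\ne B_{N'}$ when $N\cap N'$ is finite. Now let $N$ range over an almost
disjoint family of size $\cc$.
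\end{proof}

A \emph{column} is a set of the form $\{k\}\times\omega$.

\begin{lemma}\label{shift}
There is a nonempty set $\B$ of injections $\omega\to\omega\times\omega$ such
that:
\begin{enumerate}
\item[(a)] the columns and the sets $\ran b$, $b\in\B$, are pairwise almost
disjoint;
\item[(b)] for all $b\in\B$ and $d\in\mathbb Z$ there is $b'\in\B$ with
$b'(n)=b(n)+(d,0)$ for all but finitely many $n$;
\item[(c)] if $Y_0\supset Y_1\supset\cdots$ each hit infinitely many of the
sets in {\rm(a)}, then there is $b\in\B$ with $\ran b\subset^*Y_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb Z_2$ be the compact metrizable group of $2$-adic integers, and let
$v$ be the $2$-adic valuation. Choose a set
$K\subset\mathbb Z_2\setminus\omega$ containing exactly one point from each
coset of $\mathbb Z$. For $z\in K$, the sets
\[
C^z_j=\{(k,m)\in\omega\times\omega:v(k-z)=j\},\qquad j<\omega,
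\]
partition $\omega\times\omega$, and each is a nonempty union of columns. Let
$\A_z$ be a completely separable family containing them.

Let $B\in\A_z\setminus\{C^z_j:j<\omega\}$, and fix a one-to-one enumeration
$b_{z,B}$ of $B$. Since $B$ meets each $C^z_j$ in a finite set, the first
coordinate of $b_{z,B}(n)$ tends to infinity in $\omega$ and to $z$ in
$\mathbb Z_2$. So for each $d\in\mathbb Z$ we can choose an injection
$b_{z,B,d}:\omega\to\omega\times\omega$ which agrees with $b_{z,B}+(d,0)$ at
all but finitely many places. Let $\B$ consist of all the $b_{z,B,d}$. Then (b)
is clear.

Call $z+d$ the \emph{limit} of $\ran b_{z,B,d}$, and call $k$ the limit of the
column $\{k\}\times\omega$. Each range meets each column in a finite set, and
ranges with different limits are almost disjoint. Ranges with the same limit
have the same $z$ and $d$, and are almost disjoint because $\A_z$ is. This
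proves (a).

For (c), choose distinct sets $E_n$ from (a) such that $Y_n$ hits $E_n$, and
let $z_n$ be the limit of $E_n$. Since the $Y_n$ decrease, we are free to pass
to subsequences. So assume that $z_n\to z+d$, where $z\in K$ and
$d\in\mathbb Z$, and that either $z_n=z+d$ for all $n$ or $z_n\ne z+d$ for all
$n$. For $Y\subset\omega\times\omega$ let
$Y'=\{(k,m)\in\omega\times\omega:(k+d,m)\in Y\}$.

In the first case, all but at most one of the $E_n$ have the form
$\ran b_{z,B_n,d}$. The $B_n$ are distinct, and $Y_n'$ hits $B_n$. In the
second case, $j_n=v(z_n-d-z)$ is finite and tends to infinity. Since
$\{y\in\mathbb Z_2:v(y-z)=j_n\}$ is a neighborhood of $z_n-d$, we have
$E_n'\subset^*C^z_{j_n}$. So $Y_n'$ hits $C^z_{j_n}$, except perhaps for the
finitely many $n$ such that $E_n$ is a column of index less than $d$.

In both cases every $Y_n'$ hits infinitely many members of $\A_z$. By Lemma
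\ref{cs}, some $B\in\A_z\setminus\{C^z_j:j<\omega\}$ is almost contained in
every $Y_n'$. Then $b=b_{z,B,d}$ is as required.
\end{proof}

Now we describe the monoid in which the tree will lie. A \emph{block sequence}
is a sequence $f=(f(n))_{n<\omega}$ of pairwise disjoint nonempty subsets of
$\omega$, finite or infinite. For $X\subset\omega$ put
\[
f[X]=\bigcup_{n\in X}f(n),\qquad X/f=\{n:f(n)\cap X\ne\emptyset\}.
\]
The product $(fg)(n)=f[g(n)]$ is associative, and has the identity
$\mathbf 1=(\{n\})_{n<\omega}$. We will use the following facts without
comment:
\[
X/(fg)=(X/f)/g,\qquad f[X]/f=X,\qquad (X\cup Y)/f=(X/f)\cup(Y/f),
\]
and if $X$ is finite, or cofinite, then so is $X/f$.

Identify two block sequences if they agree at all but finitely many $n$. This
respects products, because a finite set meets only finitely many blocks of a
block sequence. Let $M$ be the quotient monoid. It has left cancellation, since
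$g(n)=(fg)(n)/f$. For $f\in M$, the set $X/f$ is defined modulo a finite set,
so it makes sense to ask whether it is finite or cofinite. Call $f$ a
\emph{left factor} of $fg$. If $X/f$ is finite, or cofinite, then so is
$X/(fg)$.

Let $f\in S\subset M$. A representative $\bar f$ of $f$ \emph{isolates $f$ in
$S$} if $\bar f[\omega]/g$ is finite for every $g\in S\setminus\{f\}$. Call $S$
\emph{separated} if each of its members has such a representative. We write
$SS'=\{fg:f\in S,\ g\in S'\}$.

\begin{lemma}\label{product}
Let $S$ and $S'$ be separated.
\begin{enumerate}
\item[(a)] A member of $M$ has at most one left factor in $S$.
\item[(b)] If $\bar f$ isolates $f$ in $S$ and $\bar g$ isolates $g$ in $S'$,
then $\bar f\bar g$ isolates $fg$ in $SS'$. In particular, $SS'$ is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\ne f'$ be in $S$, let $\bar f$ isolate $f$, and let $u,u'\in M$.
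Then $\bar f[\omega]/(fu)$ is cofinite and $\bar f[\omega]/(f'u')$ is finite,
so $fu\ne f'u'$.

(b) Let $W=(\bar f\bar g)[\omega]$, and let $f'\in S$ and $g'\in S'$. If
$f'\ne f$, then $W/f'$ is finite. If $f'=f$ and $g'\ne g$, then
$W/\bar f=\bar g[\omega]$ and $\bar g[\omega]/g'$ is finite. Either way
$W/(f'g')$ is finite.
\end{proof}

We turn to the levels $S_\alpha$ of the tree. Fix $\B$ as in Lemma \ref{shift},
and fix any completely separable family $\A$ on $\omega$. For $A\in\A$, let
$a_A$ be a block sequence which partitions $A$ into \emph{infinite} blocks. Put
\[
S_0=\{\mathbf 1\},\qquad S_1=\{a_A:A\in\A\},
\]
regarded as subsets of $M$. The set $S_1$ is infinite, and each $a_A$ isolates
its class in $S_1$. Whenever a separated set $S_\alpha$ has been defined, we
fix for each $f\in S_\alpha$ a representative $\bar f$ which isolates it in
$S_\alpha$.

Let $\lambda=\omega^\gamma$ (ordinal exponentiation), where
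$0<\gamma<\omega_1$. If $\gamma=\eta+1$, put $\lambda_k=\omega^\eta$ for all
$k<\omega$. If $\gamma$ is a limit, put $\lambda_k=\omega^{\gamma_k}$, where
$(\gamma_k)$ is a fixed sequence increasing strictly to $\gamma$. Let
$\sigma_k=\lambda_0+\dots+\lambda_{k-1}$, so that $\sigma_k<\lambda$. For every
$\beta<\lambda$ there are $i,j<\omega$ such that
\begin{equation}\label{tails}
\beta+\sigma_j=\sigma_i\quad\text{and}\quad
\lambda_{j+k}=\lambda_{i+k}\ \text{ for all }k.
\end{equation}
Indeed, in the first case we can take $j=1$, and in the second we can take
$i=j$ large.

Suppose the sets $S_{\lambda_k}$ are infinite and separated, and let
$\mathbf g=(g_k)\in\prod_kS_{\lambda_k}$. The set
$\omega\setminus\bar g_k[\omega]$ is infinite, since it contains almost all
blocks of any other member of $S_{\lambda_k}$. Let $c_k$ be its increasing
enumeration, and define
\[
\pi_{\mathbf g}(k,m)=(\bar g_0\cdots\bar g_{k-1})(c_k(m)),
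\]
where the empty product is $\mathbf 1$. This set is contained in
$(\bar g_0\cdots\bar g_{k-1})[\omega]$ and is disjoint from
$(\bar g_0\cdots\bar g_k)[\omega]$. Hence the sets $\pi_{\mathbf g}(k,m)$ are
nonempty and pairwise disjoint. So for $b\in\B$, the formula
$(\pi_{\mathbf g}b)(n)=\pi_{\mathbf g}(b(n))$ defines a block sequence.

\begin{lemma}\label{tree}
The sets $S_0,S_1$ can be continued to a sequence
$(S_\alpha)_{\alpha<\omega_1}$ of separated subsets of $M$, infinite for
$\alpha>0$, such that:
\begin{enumerate}
\item[(a)] $S_\alpha S_\beta=S_{\alpha+\beta}$ for all $\alpha,\beta<\omega_1$;
\item[(b)] if $\lambda=\omega^\gamma$ with $0<\gamma<\omega_1$, then
$S_\lambda=\{\pi_{\mathbf g}b:\mathbf g\in\prod_kS_{\lambda_k},\ b\in\B\}$, and
$g_0\cdots g_k$ is a left factor of $\pi_{\mathbf g}b$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by recursion on $\gamma$. Let $\lambda=\omega^\gamma$, and suppose
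that the sets $S_\alpha$, $\alpha<\lambda$, have been defined and satisfy the
lemma below $\lambda$. It is enough to define an infinite separated
$S_\lambda$, as in (b) if $\gamma>0$, such that
\begin{equation}\label{left}
S_\beta S_\lambda=S_\lambda\quad\text{for all }\beta<\lambda.
\end{equation}
For then we put $S_{\lambda\cdot n+\beta}=(S_\lambda)^nS_\beta$ for
$0<n<\omega$ and $\beta<\lambda$. These sets are infinite and separated by
Lemma \ref{product}, and \eqref{left} gives (a) below $\omega^{\gamma+1}$.

For $\gamma=0$ there is nothing to do. Let $\gamma>0$, and define $S_\lambda$
by the formula in (b). More generally, let $L_i$ be defined by the same formula
from the sequence $(\lambda_{i+k})_{k<\omega}$, so that $L_0=S_\lambda$. If
$\mathbf g^+=(g_1,g_2,\dots)$, then
\[
\pi_{\mathbf g}(k+1,m)=\bar g_0[\pi_{\mathbf g^+}(k,m)].
\]
So $\pi_{\mathbf g}b=g_0(\pi_{\mathbf g^+}b')$ in $M$ whenever
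$b(n)=b'(n)+(1,0)$ for almost all $n$. By Lemma \ref{shift}(b), each $b\in\B$
has such a $b'\in\B$, and each $b'$ has such a $b$. The same computation
applies to every $L_i$, and shows that $L_i=S_{\lambda_i}L_{i+1}$. Iterating,
we obtain the statement about left factors, and also
$S_\lambda=S_{\sigma_i}L_i$ for all $i$. Given $\beta<\lambda$, take $i,j$ as
in \eqref{tails}. Then $L_i=L_j$, and
\[
S_\beta S_\lambda=S_\beta S_{\sigma_j}L_j=S_{\sigma_i}L_i=S_\lambda.
\]
This proves \eqref{left}. Also $S_\lambda=S_{\lambda_0}L_1$ is infinite, by
Lemma \ref{product}(a).

To see that $S_\lambda$ is separated, let $W=(\pi_{\mathbf g}b)[\omega]$ and
$f'=\pi_{\mathbf g'}b'$, where $(\mathbf g',b')\ne(\mathbf g,b)$. We show that
$W/f'$ is finite. If $\mathbf g'=\mathbf g$, then
$W/f'=\{n:b'(n)\in\ran b\}$, which is finite by Lemma \ref{shift}(a).

Otherwise let $k$ be least with $g_k\ne g_k'$, and let
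$H=\bar g_0\cdots\bar g_{k-1}$. A block $\pi_{\mathbf g}(l,m)$ is disjoint from
$H[\omega]$ if $l<k$, is a single block of $H$ if $l=k$, and is contained in
$H[\bar g_k[\omega]]$ if $l>k$. Since $\ran b$ meets the $k$th column in a
finite set, we get $W/H\subset^*\bar g_k[\omega]$. Therefore $W/(Hg_k')$ is
finite. As $Hg_k'$ is a left factor of $f'$, the set $W/f'$ is finite too.
\end{proof}

Let $S=\bigcup_{\alpha<\omega_1}S_\alpha$; this is a submonoid of $M$. For
$f\in S_\alpha$ and $\beta\le\alpha$, let $f|\beta$ be the left factor of $f$
in $S_\beta$. It exists by Lemma \ref{tree}(a) and is unique by Lemma
\ref{product}(a). Define
\[
\mathcal P=\{X\subset\omega:X/f\text{ is cofinite for some }f\in S\},\qquad
\F=\{\omega\setminus X:X\notin\mathcal P\}.
\]
Multiplying on the right, we see that if $X\in\mathcal P$ has a witness in
$S_\alpha$, then it has one in $S_\beta$ for every $\beta\ge\alpha$.

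\begin{lemma}\label{faithful}
$\F$ is a proper filter containing the cofinite sets, and $\F^+=\mathcal P$.
If $u$ is any block sequence which isolates a member of $S_\alpha$ in
$S_\alpha$, then the map $p:u[\omega]\to\omega$ with $p^{-1}(e)=u(e)$ is
faithful.
\end{lemma}

\begin{proof}
The family $\mathcal P$ is closed under supersets, contains $\omega$, and
contains no finite set. Suppose $(X\cup Y)/f$ is cofinite, where $f\in S$. Then
one of $X/f$ and $Y/f$, say the first, hits infinitely many members of $\A$. So
it almost contains some $A\in\A$, and $X/(fa_A)$ is cofinite. Thus the
complement of $\mathcal P$ is an ideal, which proves the first assertion.

Let $u$ isolate $f\in S_\alpha$, and let $Z\subset u[\omega]$, so that
$p[Z]=Z/u$. If $g\in S$ witnesses $Z/u\in\mathcal P$, then $fg$ witnesses
$Z\in\mathcal P$. Conversely, if $Z\in\mathcal P$, there is a witness of the
form $f'g$ with $f'\in S_\alpha$ and $g\in S$. Then $u[\omega]/f'$ is infinite,
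so $f'=f$. Hence $g$ witnesses $Z/u\in\mathcal P$.
\end{proof}

The next lemma is the reason for our choice of the limit levels.

\begin{lemma}\label{common}
If $X_0\supset X_1\supset\cdots$ are in $\mathcal P$, then there is a single
$f\in S$ such that $X_n/f$ is cofinite for all $n$.
\end{lemma}

\begin{proof}
All the $X_n$ have witnesses in one level $S_\alpha$. Multiplying by the
members of $S_1$, we see that each $X_n$ has infinitely many witnesses in
$S_{\alpha+1}$. So there is a least $\beta$ such that
\[
\{f\in S_\beta:X_n/f\text{ is infinite}\}\quad\text{is infinite for every }n.
\]
Clearly $\beta>0$. Choose distinct $f_n\in S_\beta$ with $X_n/f_n$ infinite,
and fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$.

Let $\gamma<\beta$. By minimality there is $N$ such that $X_N/g$ is infinite
for only finitely many $g\in S_\gamma$, and $f_n|\gamma$ is one of these for
every $n\ge N$. So there is $h_\gamma\in S_\gamma$ such that
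\[
U_\gamma=\{n:f_n|\gamma=h_\gamma\}\in\mathcal U.
\]

\emph{Case 1: $\beta=\gamma+1$.} Put $Y_n=X_n/\bar h_\gamma$. For
$n\in U_\gamma$ we have $f_n=h_\gamma a_{A_n}$, where the $A_n\in\A$ are
distinct, and $Y_n$ hits $A_n$ because $X_n/f_n$ is infinite. The $Y_n$
decrease, so each of them hits infinitely many members of $\A$. By Lemma
\ref{cs}, some $A\in\A$ is almost contained in every $Y_n$. Take
$f=h_\gamma a_A$.

\emph{Case 2: $\beta$ is a limit.} Write $\beta=\gamma+\lambda$, where
$\gamma<\beta$ and $\lambda>1$ is a power of $\omega$, and put $h=h_\gamma$.
For $n\in U_\gamma$ write $f_n=h(\pi_{\mathbf g^n}b_n)$, with
$\mathbf g^n\in\prod_kS_{\lambda_k}$ and $b_n\in\B$. For every $k$ we have
$\gamma+\sigma_k<\beta$ and
$f_n|(\gamma+\sigma_k)=hg^n_0\cdots g^n_{k-1}$. By left cancellation, $g^n_k$
therefore takes a constant value $g_k$ for
$n\in U_\gamma\cap U_{\gamma+\sigma_k}\cap U_{\gamma+\sigma_{k+1}}$, a set
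which belongs to $\mathcal U$. Let $\mathbf g=(g_k)$, and consider the
decreasing sets
\[
Y_n=\{(k,m):\pi_{\mathbf g}(k,m)\cap(X_n/\bar h)\ne\emptyset\}.
\]
We claim that they satisfy the hypothesis of Lemma \ref{shift}(c).

Suppose first that $\mathbf g^n=\mathbf g$ for infinitely many
$n\in U_\gamma$. For these $n$ the $b_n$ are distinct, and $Y_n$ hits
$\ran b_n$ because $X_n/f_n$ is infinite. The claim follows.

Otherwise, for all but finitely many $n\in U_\gamma$ there is a least index
$k_n$ at which $\mathbf g^n$ and $\mathbf g$ differ. By the choice of
$\mathbf g$, the $k_n$ are unbounded. Fix such an $n$, let $k=k_n$, and let
$Z=X_n/(\bar h\bar g_0\cdots\bar g_{k-1})$. Since $hg_0\cdots g_{k-1}g^n_k$ is
a left factor of $f_n$, the set $Z/g^n_k$ is infinite. But
$\bar g_k[\omega]/g^n_k$ is finite, so $Z\setminus\bar g_k[\omega]$ is
infinite. This says exactly that $Y_n$ hits the column $\{k_n\}\times\omega$.
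Hence every $Y_n$ hits infinitely many columns, and the claim is proved.

By Lemma \ref{shift}(c) there is $b\in\B$ with $\ran b\subset^*Y_n$ for all
$n$. Take $f=h(\pi_{\mathbf g}b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
Let $X_0\supset X_1\supset\cdots$ be positive, and take $f\in S_\alpha$ as in
Lemma \ref{common}. Pick any $A\in\A$ and let $u=\bar fa_A$. By Lemma
\ref{product}(b), $u$ isolates its class in $S_{\alpha+1}$. So by Lemma
\ref{faithful}, the map $p$ with $p^{-1}(e)=u(e)$ is faithful. Each $u(e)$ is a
union of infinitely many blocks of $\bar f$, and each $X_n$ meets all but
finitely many of these blocks. Hence $p^{-1}(e)\cap X_n$ is infinite, and $\F$
satisfies $R(\omega)$.

It remains to count. Fix a completely separable family $\A^*$ on $\omega$; by
Lemma \ref{cs} it has size $\cc$. Split each $A\in\A^*$ into two infinite sets
$A^0$ and $A^1$. For every $\varepsilon:\A^*\to2$, the family
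$\{A^{\varepsilon(A)}:A\in\A^*\}$ is completely separable, so it may be used as
$\A$. For the resulting filter, $A^{\varepsilon(A)}$ is positive. On the other
hand, $A^{1-\varepsilon(A)}/a$ is finite for every $a\in S_1$, so
$A^{1-\varepsilon(A)}$ is not positive. Thus different $\varepsilon$ give
different filters.
\end{proof}

\begin{corollary}\label{countable}
In ZFC there is a filter on $\omega$ with properties {\rm(i)--(iii)}, and there
is a countable $\alpha$-Toronto space for every $\alpha<\omega_1$. For
$2\le\alpha<\omega_1$ there are $2^\cc$ pairwise non-homeomorphic such spaces.
\end{corollary}

\begin{proof}
The first sentence follows from Theorem \ref{omega}, Proposition
\ref{conditions} and Theorem \ref{top}. The underlying set of $T_\alpha$ does
not depend on $\F$. If $\alpha\ge2$, a fixed subset of it carries a copy of
$T_2$, from which $\F$ can be read off. So we have $2^\cc$ different
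$\alpha$-Toronto topologies on one countable set, and each homeomorphism class
contains at most $\cc$ of them.
\end{proof}

\section{The filter on an uncountable cardinal}

To reach arbitrary ranks we let the index set grow.

\begin{theorem}\label{kappa}
Let $\kappa$ be an uncountable cardinal. There is a filter on a set of size
$\kappa$ which contains the cofinite sets and satisfies $R(\theta)$ for every
nonzero cardinal $\theta<\kappa$.
\end{theorem}

Our model is the ZFC filter of \cite[Section 3]{GM}, whose positive sets are
the subsets of the ordinal $\omega^\omega$ of full order type. As there, a set
will be positive if it has pieces of every finite ``dimension'', and blowing up
points will raise dimension by at most one. What we gain when $\kappa$ is
uncountable is that dimension also survives partitions into $\theta$ pieces.
This is the tree form of the pigeonhole principle for the ordinals $\kappa^n$
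(see \cite{MR}). We use trees in place of order types in order to include
singular $\kappa$.

Let $D={}^{<\omega}\kappa$ be the set of finite sequences from $\kappa$. For
$A\subset D$ and $s\in D$, let $A(s)=\{t\in A:s\subset t\}$. In this section
$\lambda$ and $\mu$ denote infinite regular cardinals $\le\kappa$. Call $A$
\emph{$(\lambda,0)$-large} if it is nonempty. Call $A$
\emph{$(\lambda,n+1)$-large} if there is $s\in D$ such that $A(s\cat i)$ is
$(\lambda,n)$-large for at least $\lambda$ many $i<\kappa$. Such a witness $s$
is the longest common initial segment of two distinct members of $A$. Largeness
is preserved when $A$ is enlarged and when $\lambda$ or $n$ is decreased.

\begin{lemma}\label{union}
If a union of fewer than $\lambda$ sets is $(\lambda,n)$-large, then so is one
of the sets.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Suppose $s$ witnesses that $\bigcup_jA_j$ is
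$(\lambda,n+1)$-large. By induction, for $\lambda$ many $i$ there is $j$ such
that $A_j(s\cat i)$ is $(\lambda,n)$-large. Since $\lambda$ is regular, one $j$
serves for $\lambda$ many $i$.
\end{proof}

Call $\varphi:{}^{\le n}\lambda\to D$ an \emph{embedding} if, for each $t$ of
length less than $n$, the sequences $\varphi(t\cat i)$, $i<\lambda$, extend
pairwise distinct immediate successors of $\varphi(t)$.

\begin{lemma}\label{embed}
\leavevmode
\begin{enumerate}
\item[(a)] If $A$ is $(\lambda,n)$-large, there is an embedding
$\varphi:{}^{\le n}\lambda\to D$ with $\varphi[{}^n\lambda]\subset A$.
\item[(b)] If $\varphi:{}^{\le n}\lambda\to D$ is an embedding and
$Z\subset{}^n\lambda$, then $Z$ is $(\mu,m)$-large iff $\varphi[Z]$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding preserves longest common initial segments, and
$\varphi(t)\subset\varphi(t')$ iff $t\subset t'$.

(a) The case $n=0$ is trivial. Let $s$ witness that $A$ is
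$(\lambda,n+1)$-large. By induction, $\lambda$ many of the sets $A(s\cat i)$
contain the image of ${}^n\lambda$ under an embedding, and such an embedding
sends $\emptyset$ to an extension of $s\cat i$. Put $\lambda$ of these
embeddings side by side, and send $\emptyset$ to $s$.

(b) Use induction on $m$, the case $m=0$ being trivial. A witness for $Z$ must
be some $t\in{}^{<n}\lambda$, and a witness for $\varphi[Z]$ must be
$\varphi(t)$ for such a $t$. The nonempty sets of the form
$\varphi[Z](\varphi(t)\cat j)$ are exactly the nonempty sets of the form
$\varphi[Z(t\cat i)]$. So by the induction hypothesis, $t$ is a witness for $Z$
iff $\varphi(t)$ is one for $\varphi[Z]$.
\end{proof}

\begin{lemma}\label{project}
For $Z\subset{}^{n+1}\kappa$ let $Z^-=\{t\res n:t\in Z\}$. If $Z^-$ is
$(\mu,m)$-large, then so is $Z$. If $Z$ is $(\mu,m+1)$-large, then $Z^-$ is
$(\mu,m)$-large.
\end{lemma}

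\begin{proof}
Both statements are clear for $m=0$. Let $m>0$, and let $s$ witness the
hypothesis of either one. Then $s$ has length less than $n$; for the second
statement, this is because a $(\mu,m)$-large set $Z(s\cat i)$ has more than one
element. Hence $Z(s\cat i)^-=Z^-(s\cat i)$ for all $i$, and by induction on $m$
the same $s$ witnesses the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
By Lemma \ref{union}, the sets which fail to be $(\lambda,n)$-large for some
$\lambda$ and $n$ form an ideal. It contains the finite sets and does not
contain $D$. Let $\F$ be the dual filter, so that a set is positive iff it is
$(\lambda,n)$-large for all $\lambda$ and $n$.

Let $0<\theta<\kappa$, and let $A_\xi$, $\xi<\theta$, be positive. If $\kappa$
is regular, let $\Lambda=\{\kappa\}$. If $\kappa$ is singular, let $\Lambda$ be
a set of $\cf\kappa$ regular cardinals, cofinal in $\kappa$, all greater than
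$\theta$ and $\cf\kappa$. Put $J=\theta\times\Lambda\times\omega$. In both
cases $|J|<\min\Lambda$, and positivity can be tested with cardinals from
$\Lambda$ alone.

For $j=(\xi,\lambda,n)\in J$, use Lemma \ref{embed}(a) to choose an embedding
$\varphi_j:{}^{\le n+1}\lambda\to D$ with
$\varphi_j[{}^{n+1}\lambda]\subset A_\xi$. For $s\in{}^n\lambda$ let
\[
Q_{j,s}=\{\varphi_j(s\cat i):i<\lambda\},
\]
a subset of $A_\xi$ of size $\lambda$.

We can choose pairwise disjoint sets $P_{j,s}\subset Q_{j,s}$ with
$|P_{j,s}|=|Q_{j,s}|$. Indeed, fix $\lambda\in\Lambda$. There are $\lambda$
pairs $(j,s)$ with $|Q_{j,s}|=\lambda$. The union of all the smaller sets
$Q_{j',s'}$ has size less than $\lambda$, since $\lambda$ is regular and
$|\Lambda|<\lambda$. Avoiding this union, pick distinct points in a recursion
of length $\lambda$ which visits each of the $\lambda$ pairs $\lambda$ times.

Define $p$ on the union of the $P_{j,s}$ by giving it the value $s$ on
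$P_{j,s}$. For $s\in D$ and $\xi<\theta$, we have
$|p^{-1}(s)\cap A_\xi|\ge\lambda$ for every $\lambda\in\Lambda$ exceeding the
entries of $s$. So $|p^{-1}(s)\cap A_\xi|=\kappa$.

Finally we check that $p$ is faithful. Let $Z\subset\dom p$, and for
$j=(\xi,\lambda,n)$ put
$Z_j=\{t\in{}^{n+1}\lambda:\varphi_j(t)\in Z\cap P_{j,t\res n}\}$. Then
\[
Z=\bigcup_{j\in J}\varphi_j[Z_j],\qquad p[Z]=\bigcup_{j\in J}Z_j^-.
\]
Let $\mu\in\Lambda$ and $m<\omega$. Since $|J|<\mu$, Lemma \ref{union} applies
to both unions, and we combine it with Lemmas \ref{embed}(b) and \ref{project}.
If $Z$ is $(\mu,m+1)$-large, then so is some $Z_j$, and hence $Z_j^-$ and
$p[Z]$ are $(\mu,m)$-large. If $p[Z]$ is $(\mu,m)$-large, then so is some
$Z_j^-$, and hence so are $Z_j$, $\varphi_j[Z_j]$ and $Z$. Thus $Z$ is positive
iff $p[Z]$ is.
\end{proof}

\begin{corollary}\label{all}
In ZFC there is a zero-dimensional $\alpha$-Toronto space for every ordinal
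$\alpha$. For infinite $\alpha$ it can be taken of size at most $|\alpha|^+$.
It can be taken of size $|\alpha|$ if $\alpha$ is countable, if $\alpha$ is a
cardinal, or if $|\alpha|$ is singular.
\end{corollary}

\begin{proof}
By Corollary \ref{countable} we may assume that $\alpha$ is uncountable. Let
$\kappa=|\alpha|$ if $\alpha$ is a cardinal or $|\alpha|$ is singular, and let
$\kappa=|\alpha|^+$ otherwise. Then $\alpha<\kappa^+$, and every limit
$\delta<\alpha$ has cofinality less than $\kappa$. By Theorems \ref{kappa} and
\ref{top}, $T_\alpha$ is $\alpha$-Toronto, and
$|\alpha|\le|T_\alpha|\le\kappa$.
\end{proof}

\section{Concluding remarks}

The filter of Section 4 has a short explicit definition, and so does the one
used in \cite{GM} for $\alpha\le\omega$. One may wonder whether the
construction of Section 3 could be replaced by something as simple. The
following shows that it cannot.

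\begin{proposition}
A filter on $\omega$ which contains the cofinite sets and satisfies $R(\omega)$
is not analytic.
\end{proposition}

\begin{proof}
Given decreasing positive sets $X_n$, take $p$ from $R(\omega)$. Choose
$x_0<x_1<\cdots$ with $p(x_e)=e$, $x_0\in X_0$ and $x_{e+1}\in X_{x_e+1}$. The
set $\{x_e:e<\omega\}$ is positive and diagonalizes the $X_n$. So $\F^+$ is a
happy family in the sense of Mathias. He proved in \cite{M} that for every
happy family $\mathcal H$ and every analytic
$\mathcal C\subset[\omega]^\omega$, there is $X\in\mathcal H$ such that
$[X]^\omega$ is contained in or disjoint from $\mathcal C$.

If $\F$ were analytic, we could apply this to the family $\mathcal C$ of
infinite non-positive sets, and obtain a positive $X$ all of whose infinite
subsets are positive. But if $q$ is given by $R(1)$ for $X$, then
$q^{-1}(0)\cap X$ is infinite and not positive.
\end{proof}

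Corollary \ref{all} does not determine the least size of an $\alpha$-Toronto
space when $\kappa<\alpha<\kappa^+$ for an uncountable regular $\kappa$. By
Corollary \ref{countable} and \cite[Theorem 2.13]{GM}, there is in ZFC an
$(\omega_1+1)$-Toronto space of size $\aleph_1$. We do not know whether there
is an $(\omega_1+2)$-Toronto space of that size. By Theorem \ref{top}, a filter
on $\omega_1$ satisfying both $R(\omega)$ and $R(\omega_1)$ would give one.

Our spaces of uncountable rank have uncountably many isolated points. So they
settle neither the Toronto problem itself nor the question in \cite{GM} of
whether an $\omega_1$-Toronto space can have all its levels countable.

\end{document}
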